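\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\Val{\mathbf V}
\newcommand\nat{\mathbb N}
\newcommand\dc{\mathop{\downarrow}}
\newcommand\upc{\mathop{\uparrow}}
\newcommand\diff{\smallsetminus}
\newcommand\interior[1]{\mathrm{int}(#1)}
\newcommand\F{\mathfrak F}
\newcommand\G{\mathfrak G}

\begin{document}

\title{Probabilistic Powerdomains and Scott Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The space $\Val X$ of continuous valuations on a space $X$ carries
  two natural topologies, the Scott topology and the weak topology.
  We show that, when $X$ is locally compact sober or quasi-Polish,
  they agree if and only if the topology of $X$ is itself a Scott
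  topology.  This answers a question of Goubault-Larrecq on both
  classes, and in particular on stably compact spaces.  It follows
  that $\Val$ preserves core-compact dcpos and quasi-Polish dcpos.
  The same holds for subprobability valuations, and for probability
  valuations on pointed spaces.  A simple example shows that the
  criterion does not extend to all sober spaces.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The probabilistic powerdomain comes in two versions.  On dcpos, Jones
and Plotkin \cite{JP,Jones} equip the set $\Val X$ of continuous
valuations with the Scott topology, which is what the semantics of
recursion calls for.  On topological spaces, one uses the weak
topology instead \cite{Heckmann}.  Much more is known about the
latter: it is always sober \cite{Heckmann}, and it preserves stable
compactness \cite{AMJK} and quasi-Polishness \cite{dB:val}.  Such
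results apply to the construction of Jones and Plotkin only where the
two topologies agree.

Kirch \cite{Kirch} proved that they agree when $X$ is a continuous
dcpo.  That is also the setting of the recent solutions to the
Jung--Tix problem \cite{CKL,XSZ}.  Alvarez-Manilla, Jung and Keimel
\cite[Section~5]{AMJK} asked whether they agree for all stably compact
spaces.  Goubault-Larrecq \cite{GL:qcont} gave a compact Hausdorff
counterexample, and extended Kirch's theorem to quasi-continuous
dcpos, which is the widest positive result we know of.  He suggested
that the coincidence is exceptional, and asked for which spaces it
holds.

We answer that question for all locally compact sober spaces and all
quasi-Polish spaces: \emph{the two topologies agree on $\Val X$ if and
  only if $X$ is a dcpo with its Scott topology}.  No approximation
property is needed.  We prove this in Section~\ref{sec:main}, after
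general preliminaries in Section~\ref{sec:prelim}, a description of
Scott topologies by common lower bounds of sequences in
Section~\ref{sec:lower}, and a few lemmas on valuations in
Section~\ref{sec:val}.  The earlier proofs approximate a valuation
from below by simple valuations.  We produce common lower bounds of
\emph{pairs} of valuations instead, and Section~\ref{sec:lower} shows
that pairs are enough.

In Section~\ref{sec:dcpos}, we deduce that the probabilistic
powerdomain of every core-compact dcpo, sober or not, is locally
compact and sober in its Scott topology.  Section~\ref{sec:examples}
gives dcpos that are not quasi-continuous and to which the theorem
applies, such as the Lebesgue measure algebra.  It also shows that
some assumption on $X$ is needed; we do not obtain a characterization
among arbitrary spaces.

\section{Preliminaries}
\label{sec:prelim}

Our references for domain theory and topology are
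\cite{GHKLMS,GL:book}.  All spaces are $T_0$, and are ordered by
their specialization ordering.  An \emph{upper} (or saturated) set is
an upwards-closed set, and a \emph{lower} set is a downwards-closed
set.  The closure of a point $x$ is $\dc x$.  Compact sets need not be
Hausdorff, and every non-empty compact set has a minimal element.

A \emph{Scott space} is a dcpo with its Scott topology.  Every sober
space is a dcpo, and its open sets are Scott-open.  Hence it is a Scott
space if and only if its Scott-closed sets are closed.  Sober spaces
are \emph{well-filtered}: the intersection of a filtered family of
compact saturated sets is compact, and every open set that includes it
includes a member of the family.

We call a space \emph{admissible} if it is locally compact and sober,
or if it is quasi-Polish \cite{dB:qP}.  We use the following facts
from \cite{dBGJL}.  Admissible spaces are \emph{LCS-complete}, namely
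$G_\delta$ subspaces of locally compact sober spaces, and the
quasi-Polish spaces are exactly the second-countable LCS-complete
spaces.  LCS-complete spaces are sober.  They are also
\emph{consonant}: if an open set $U$ belongs to a Scott-open family
$\mathcal H$ of open sets, then there is a compact saturated set
$K \subseteq U$ whose open neighborhoods all belong to $\mathcal H$.
Finally, continuous valuations on them extend to Borel measures.
Quasi-Polish spaces are closed under finite sums and open subspaces,
and their Borel structure is standard \cite{dB:qP}.

We need completeness in the form of a game, a variant of the compact
Choquet-completeness of \cite{dBGJL}.  In round $k \in \nat$ of a
\emph{play}, we make a \emph{move} $(K_k, V_k)$, where $K_k$ is
compact and non-empty, $V_k$ is open, $K_k \subseteq V_k$, and
$V_k \subseteq U_{k-1}$ if $k>0$.  We then receive an \emph{answer},
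an open set $U_k$ such that $K_k \subseteq U_k \subseteq V_k$.

\begin{lemma}
  \label{lemma:play}
  On an admissible space, there is a rule for answering such that, in
  every play, $K_\infty = \bigcap_k U_k$ is compact, and:
  \begin{enumerate}[label=(\roman*)]
  \item if $u_k \in U_k$ for every $k$, then
    $K_\infty \cup \{u_k \mid k \in \nat\}$ is compact;
  \item if ${(D_k)}_k$ is a decreasing sequence of closed sets and
    $D_k$ meets $U_k$ for every $k$, then $\bigcap_k D_k$ meets
    $K_\infty$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $X = \bigcap_k G_k$, with $G_k$ open in a locally compact sober
  space $Y$.  Write $V_k = X \cap \hat V_k$, where $\hat V_k$ is open
  in $Y$ and is included in $G_k$, and in $\interior{Q_{k-1}}$ if
  $k>0$.  Pick a compact saturated subset $Q_k$ of $Y$ with
  $K_k \subseteq \interior{Q_k} \subseteq Q_k \subseteq \hat V_k$, and
  answer $U_k = X \cap \interior{Q_k}$.  Then
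  $K_\infty = \bigcap_k Q_k$.  By well-filteredness, $K_\infty$ is
  compact and each of its open neighborhoods includes some $U_k$.
  This gives (i).  It also shows that every $D_k$ meets $K_\infty$,
  and (ii) follows by compactness.
\end{proof}
All our plays are answered by that rule.

A \emph{continuous valuation} on $X$ is a strict, modular,
Scott-continuous map from the open subsets of $X$ to $[0,\infty]$.  We
give the set $\Val X$ of continuous valuations the \emph{weak
  topology}, generated by the sets
$[U>r] = \{\nu \mid \nu(U) > r\}$.  Its specialization ordering is the
stochastic ordering: $\mu \leq \nu$ if and only if
$\mu(U) \leq \nu(U)$ for every open set $U$.  Our question is
therefore whether $\Val X$ is a Scott space.  The subspaces
$\Val_{\leq 1} X$ and $\Val_1 X$ are defined by $\nu(X) \leq 1$ and
$\nu(X)=1$ respectively.

Heckmann \cite{Heckmann} showed that $\Val X$ is sober, and that every
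continuous valuation is a directed supremum of bounded ones.  Hence
every open neighborhood of $\nu$ contains a bounded valuation below
$\nu$.  On admissible spaces, we regard bounded continuous valuations
as finite Borel measures.  Conversely, every Borel measure on a
second-countable space restricts to a continuous valuation.  If $X$ is
quasi-Polish, then so is $\Val X$ \cite{dB:val}.

\section{Common lower bounds}
\label{sec:lower}

Two points are \emph{compatible in} a set $B$ if they have a common
lower bound in $B$.  A set is \emph{$B$-linked} if any two of its
points, distinct or not, are compatible in $B$.  Subsets and upward
closures of $B$-linked sets are $B$-linked.  A \emph{cell} is the
intersection of a closed set and an open set.

The following is our main tool, and its proof takes up this section.
\begin{theorem}
  \label{thm:scott}
  For an admissible space $X$, the following are equivalent, where $U$
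  ranges over the open subsets of $X$ and $K$ over the compact subsets
  of $U$:
  \begin{enumerate}[label=(\arabic*)]
  \item $X$ is a Scott space;
  \item every sequence in $K$ has a subsequence with a lower bound in
    $U$;
  \item for every sequence ${(y_m)}_m$ in $K$, there are an index $n$
    and a compact set $K' \subseteq U$ such that $y_n$ is compatible
    in $K'$ with $y_m$ for infinitely many $m$.
  \end{enumerate}
  They imply:
  \begin{enumerate}[resume*]
  \item there are finitely many $U$-linked cells $S_i$ such that
    $\bigcup_i \upc S_i$ includes an open neighborhood of $K$.
  \end{enumerate}
\end{theorem}

\begin{lemma}
  \label{lemma:dcpo}
  Let $U$ be a Scott-open subset of a dcpo, and let ${(y_m)}_m$ be a
  sequence such that no point of $U$ is below infinitely many $y_m$.
  Then the sets $U \diff \bigcup_{m \geq k} \dc y_m$, $k \in \nat$,
  are Scott-open, and increase to $U$.  In particular, (1) implies (2)
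  in every space.
\end{lemma}
\begin{proof}
  Those sets are upper sets, and they increase to $U$.  Let $D$ be a
  directed set that misses the $k$th one and has its supremum in $U$.
  Pick $d \in D \cap U$.  The directed set $D \cap \upc d$ is covered
  by the finitely many sets $\dc y_m$ with $m \geq k$ and
  $d \leq y_m$.  It is therefore included in one of them, and so is
  its supremum.  This shows Scott-openness.  If the sequence lay in a
  compact set $K \subseteq U$, then the $k$th set would include $K$
  for some $k$.  That is impossible, as it does not contain $y_k$.
\end{proof}

\begin{lemma}
  \label{lemma:2:3}
  Conditions (2) and (3) are equivalent.
\end{lemma}
\begin{proof}
  Given (2), we obtain (3) with a one-element set $K'$.  Assume (3),
  and let ${(y_m)}_m$ be a sequence in $K$.  We start a play with
  $(K_0, V_0) = (K, U)$.  After round $k$, we have indices
  $n_0 < \cdots < n_{k-1}$, an infinite set $N_k$ of larger indices,
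  and points $v_m \in K_k \cap F_k \cap \dc y_m$ for $m \in N_k$,
  where $F_k = \bigcap_{l<k} \dc y_{n_l}$.  Initially, $F_0=X$,
  $N_0=\nat$ and $v_m=y_m$.

  We apply (3) to ${(v_m)}_{m \in N_k}$ and $K_k \subseteq U_k$.  This
  gives $n_k \in N_k$, a compact set $K_{k+1} \subseteq U_k$, and an
  infinite set $N_{k+1} \subseteq N_k$ of indices $m > n_k$ such that
  $v_{n_k}$ and $v_m$ have a common lower bound in $K_{k+1}$.  That
  lower bound is the new $v_m$, and our next move is $(K_{k+1}, U_k)$.
  By Lemma~\ref{lemma:play}~(ii), $\bigcap_k F_k$ meets $U$.
\end{proof}

From now on, we assume (2).  In particular, no compact subset of an
open set $W$ contains an infinite sequence of points that are pairwise
incompatible in $W$.

We need a substitute for the minimal lower sets that appear in the
proof of Rudin's lemma \cite[III-3.3]{GHKLMS}.  Let $x \in X$, and
consider the families of lower sets all of whose finite intersections
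meet every neighborhood of $x$.  By Zorn's lemma, each such family is
included in a maximal one, $\mathfrak L$, and $\mathfrak L$ is closed
under finite intersections.  The sets $L \cap W$, where
$L \in \mathfrak L$ and $W$ is an open neighborhood of $x$, generate a
proper filter $\F$ of subsets of $X$.  We call $\F$ a \emph{direction
  at $x$}, and we call the sets $L \cap W$ its \emph{basic members}.

For every upper set $T$, either $T \in \F$ or $X \diff T \in \F$.
Indeed, if $X \diff T$ meets every basic member, then it is in
$\mathfrak L$ by maximality, and otherwise $T$ includes a basic
member.  For two directions, possibly at different points, we write
$\G \leq \F$ if every lower set in $\F$ is in $\G$.  Then every upper
set in $\G$ is in $\F$.

\begin{lemma}
  \label{lemma:G}
  Let $\F$ be a direction at $x$, and $W$ be an open neighborhood of
  $x$.  The set $G_\F(W) = \{y \mid \upc (\dc y \cap W) \in \F\}$ is
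  in $\F$.
\end{lemma}
\begin{proof}
  $G_\F(W)$ is an upper set, so otherwise its complement is in $\F$.
  Consider the play with moves $(\{x\}, W)$, $(\{x\}, U_0)$,
  $(\{x\}, U_1)$, and so on.  We pick $y_k \in U_k \diff G_\F(W)$
  outside $\upc (\dc y_l \cap W)$ for all $l<k$.  This is possible,
  since we are intersecting finitely many members of $\F$.  The points
  $y_k$ are pairwise incompatible in $W$, and lie in a compact subset
  of $W$ by Lemma~\ref{lemma:play}~(i).  This contradicts (2).
\end{proof}

For open sets $W' \subseteq W$, we write $W' \lhd W$ if the following
holds.  For every closed set $F$ and every direction $\F$ that
contains $\upc (F \cap W')$, there is a direction $\G \leq \F$, at
some point of $W$, that contains $F$.
\begin{lemma}
  \label{lemma:descent}
  Every point $x$ of an open set $W$ has an open neighborhood
  $W' \lhd W$.
\end{lemma}
\begin{proof}
  If $X$ is locally compact, we take the interior of a compact
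  neighborhood $Q \subseteq W$ of $x$ for $W'$.  If $X$ is
  second-countable, we take $W'=W$.  Let $F$ be closed, and let
  $\upc (F \cap W')$ belong to a direction $\F$ at $z$.

  It suffices to find $w \in W$ such that $\upc (F \cap O) \in \F$ for
  every open neighborhood $O$ of $w$.  Then every lower set in $\F$
  meets every such set $F \cap O$, so $F$ and the lower sets in $\F$
  belong to a common direction at $w$.  Assume that there is no such
  $w$.  Then $W$ is covered by the family $\mathcal O$ of open sets
  $O$ such that $X \diff \upc (F \cap O) \in \F$, and $\mathcal O$ is
  closed under finite unions.

  In the locally compact case, some member of $\mathcal O$ includes
  $Q$, hence $W'$, which is absurd.

  In the second-countable case, $W$ is covered by an increasing
  sequence of sets $O_k \in \mathcal O$.  Let $L \cap V$ be a basic
  member of $\F$ included in $\upc (F \cap W)$, and let
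  ${(V_k)}_k$ be a decreasing base of open neighborhoods of $z$
  included in $V$.  Pick
  $y_k \in (L \cap V_k) \diff \upc (F \cap O_k)$.  The points $y_k$
  and $z$ form a compact subset of $V$, so some subsequence has a
  lower bound $y$ in $V$.  Then $y \in L \cap V$, so $y$ is above some
  $v \in F \cap W$.  Since $v \in O_k$ for $k$ large enough,
  $y_k \in \upc (F \cap O_k)$ for some $k$, a contradiction.
\end{proof}

\begin{lemma}
  \label{lemma:linked}
  For every direction $\F$ and every $A \in \F$, some member of $\F$
  is $A$-linked.
\end{lemma}
\begin{proof}
  We may assume that $A$ is a basic member $L \cap W$.  If $B$ is
  $W$-linked, then $B \cap L$ is $A$-linked.  So let us assume that no
  member of $\F$ is $W$-linked.  By taking upward closures, the same
  holds of every direction $\G \leq \F$.

  We build directions $\F = \G_0 \geq \G_1 \geq \cdots$ at points
  $x_0$, $x_1$, \ldots, closed sets
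  $X = F_0 \supseteq F_1 \supseteq \cdots$ with $F_k \in \G_k$, and a
  play with moves $(\{x_0\}, W)$ and $(\{x_{k+1}\}, U_k)$.  Given the
  answer $U_k$, let $x_k \in U'_k \lhd U_k$.  The member
  $F_k \cap U_k \cap G_{\G_k}(U'_k)$ of $\G_k$ contains two points
  $y_k$ and $u_k$ that are incompatible in $W$.  Let
  $F_{k+1} = \dc y_k$.  Since $\upc (F_{k+1} \cap U'_k) \in \G_k$,
  there is a direction $\G_{k+1} \leq \G_k$, at a point
  $x_{k+1} \in U_k$, that contains $F_{k+1}$.

  For $l>k$, we have $u_l \leq y_k$, so $u_l$ and $u_k$ are
  incompatible in $W$.  The points $u_k$ lie in a compact subset of
  $W$ by Lemma~\ref{lemma:play}~(i), contradicting (2).
\end{proof}

\begin{lemma}
  \label{lemma:4}
  Condition (4) holds.
\end{lemma}
\begin{proof}
  By compactness, it is enough to deal with $K=\{x\}$.  If (4) fails,
  then the lower sets $X \diff \upc S$, where $S$ ranges over all
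  $U$-linked cells, belong to a common direction $\F$ at $x$.  By
  Lemma~\ref{lemma:linked}, $\F$ has a $U$-linked basic member
  $L \cap W$.  Pick $y \in L \cap G_\F(W)$.  Then $S = \dc y \cap W$
  is a $U$-linked cell and $\upc S \in \F$, a contradiction.
\end{proof}

We can now build chains.
\begin{lemma}
  \label{lemma:chain}
  Let $A_0$, $A_1$, \ldots{} be members of a direction $\F$ at $x$.
  There are points $a_0 \leq a_1 \leq \cdots$ such that $a_j \in A_j$
  for every $j$.
\end{lemma}
\begin{proof}
  We run countably many plays at once.  Play number $j$ starts at
  stage $j$, and advances by one round at each stage.  At the end of
  stage $i$ we have, for each $j \leq i$, a closed set $F_j$, the
  latest answer $U_j$ in play $j$, and an open set $U'_j \lhd U_j$.
  Writing $S_j = F_j \cap U_j$ and $T_j = \upc (F_j \cap U'_j)$, we
  maintain that
  \[
    S_{j+1} \subseteq T_j \text{ for all } j<i, \qquad T_i \in \F.
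  \]

  Stage $i$ consists of two passes.  First, we let $\G_i = \F$ and
  $x_i=x$.  For $j=i-1, \ldots, 0$ in turn, we choose a direction
  $\G_j \leq \G_{j+1}$, at a point $x_j \in U_j$, that contains $F_j$,
  and therefore $S_j$.  This is possible because $U'_j \lhd U_j$ and
  because $T_j \in \G_{j+1}$ by the invariant.

  Second, we renew the data for $j=0, \ldots, i$ in turn, in such a
  way that the new $T_j$ is in $\G_j$.  We choose a basic member
  $L \cap V$ of $\G_j$ such that:
  \begin{itemize}
  \item if $j=i$, then $L \cap V \subseteq A_i$;
  \item if $j<i$, then $L \subseteq F_j$, $V \subseteq U_j$, and
    $L \cap V$ is $S_j$-linked (Lemma~\ref{lemma:linked});
  \item if $j>0$, then $L \cap V$ is included in the new $T_{j-1}$,
    which is an upper set in $\G_{j-1}$, hence in $\G_j$.
  \end{itemize}
  We make the move $(\{x_j\}, V)$ in play $j$.  The new $U_j$ is the
  answer, the new $U'_j$ is any open neighborhood of $x_j$ with
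  $U'_j \lhd U_j$, and the new $F_j$ is $\dc y$, for any
  $y \in L \cap G_{\G_j}(U'_j)$.  The new $S_j$ is included in
  $L \cap V$ and the new $T_j$ is in $\G_j$, so the invariant holds.

  Fix $j$, and let $F^i_j$, $U^i_j$, $S^i_j$ be the data at the end of
  stage $i \geq j$.  Those sets decrease with $i$, $S^i_j$ is
  non-empty, and $S^{i+1}_j$ is $S^i_j$-linked.  By
  Lemma~\ref{lemma:play}, $N_j = \bigcap_i S^i_j$ is compact and
  non-empty.  Let $a_j$ be a minimal element of $N_j$.  Then
  $a_j \in S^j_j \subseteq A_j$.

  Let $z$ be any point of $\bigcap_i \upc S^i_j$.  For every $i$, both
  $z$ and $a_j$ are in $\upc S^{i+1}_j$, so the closed set
  $\dc z \cap \dc a_j \cap F^i_j$ meets $U^i_j$.  By
  Lemma~\ref{lemma:play}~(ii), $z$ and $a_j$ have a common lower bound
  in $N_j$, and minimality gives $a_j \leq z$.  This applies to
  $z=a_{j+1}$, since $a_{j+1} \in S^i_{j+1} \subseteq \upc S^i_j$ for
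  all $i>j$.
\end{proof}

It remains to prove (1).  Let $C$ be Scott-closed, let $x$ be in the
closure of $C$, and let $\F$ be a direction at $x$ that contains $C$.
We show that $x \in C$.

If $X$ is second-countable, we apply Lemma~\ref{lemma:chain} to the
sets $C \cap W_j$, where ${(W_j)}_j$ is a base of open neighborhoods
of $x$.  The supremum of the chain is in $C$ and in every $W_j$, so it
is above $x$, and $x \in C$.

Let $X$ be locally compact.  Every upper set $T \in \F$ includes a
compact saturated, $T$-linked member of $\F$.  Indeed, take a
$T$-linked basic member $L \cap W \subseteq T$, a compact neighborhood
$Q \subseteq W$ of $x$, and a point
$y \in L \cap G_\F(\interior Q)$; then $\upc (\dc y \cap Q)$ fits.
Consider all the decreasing sequences $s = {(T_n)}_n$ of compact
saturated members of $\F$ such that $T_{n+1}$ is $T_n$-linked for
every $n$.  By well-filteredness, $\bigcap_n T_n$ is compact and
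non-empty, and any two of its points are compatible in it.  Hence it
has a least element $b_s$.  Lemma~\ref{lemma:chain}, applied to the
sets $C \cap T_n$, gives a chain whose supremum is in
$C \cap \bigcap_n T_n$.  Therefore $b_s \in C$.

Given two such sequences, we can build a third one whose $n$th term is
included in both $n$th terms.  The points $b_s$ therefore form a
directed family.  That family meets every open neighborhood $W$ of
$x$, since we may choose $T_0 \subseteq W$.  Its supremum is then in
$C$ and above $x$, so $x \in C$.  This completes the proof of
Theorem~\ref{thm:scott}. \qed

\section{Valuations on compact sets}
\label{sec:val}

Given numbers $a_1, \ldots, a_p$ and sets $W_1, \ldots, W_p$, we write
$a_I$ for $\sum_{j \in I} a_j$ and $W_I$ for $\bigcup_{j \in I} W_j$.
The letter $I$ always ranges over the non-empty subsets of
$\{1, \ldots, p\}$.

\begin{lemma}
  \label{lemma:box}
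  Let $X$ be admissible, and $\mathcal U$ be an open neighborhood of
  $\nu$ in $\Val X$.  There are open sets $W_1, \ldots, W_p$, numbers
  $a_1, \ldots, a_p > 0$ and $c>1$ such that $\nu(W_I) > c a_I$ for
  all $I$, and such that every $\rho \in \Val X$ satisfying
  $\rho(W_I) \geq a_I$ for all $I$ is in $\mathcal U$.
\end{lemma}
\begin{proof}
  Let $\nu \in \bigcap_{l=1}^q [U_l > r_l] \subseteq \mathcal U$.
  Pick a bounded $\nu_0 \leq \nu$ and $t \in {]0,1[}$ such that
  $t \nu_0(U_l) > r_l$ for every $l$, and let $1 < c < 1/t$.  For
  $\emptyset \neq J \subseteq \{1, \ldots, q\}$, let $m_J$ be the
  $\nu_0$-measure of the set of points that lie in $U_l$ exactly for
  $l \in J$.  We use the open sets $\bigcap_{l \in J} U_l$ and the
  numbers $t m_J$, for those $J$ such that $m_J>0$.  The first claim
  is clear.  For the second, considering all $J$ that contain $l$, we
  get $\rho(U_l) \geq t \nu_0(U_l) > r_l$.
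\end{proof}

\begin{lemma}
  \label{lemma:hall}
  Let $\mu$ be a finite measure, $B_1, \ldots, B_p$ be measurable
  sets, and $a_1, \ldots, a_p>0$ satisfy $\mu(B_I) \geq a_I$ for all
  $I$.  There are probability measures $\lambda_j$, concentrated on
  $B_j$, such that $\sum_j a_j \lambda_j \leq \mu$ on all measurable
  sets.
\end{lemma}
\begin{proof}
  This is the supply-demand form of Hall's theorem.  Each atom of the
  finite Boolean algebra generated by the sets $B_j$ supplies its
  measure, and index $j$ demands $a_j$ from the atoms included in
  $B_j$.  We let $a_j \lambda_j$ be the corresponding combination of
  the restrictions of $\mu$ to those atoms.
\end{proof}

The next argument is standard; compare \cite{GL:iso}.  It rests on
Keimel's sandwich theorem \cite[Theorem~8.2]{Keimel}: on a
semitopological cone, if a lower semicontinuous superlinear map into
$[0,\infty]$ is below a sublinear map, then some lower semicontinuous
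linear map lies between them.
\begin{lemma}
  \label{lemma:compact}
  Let $K_1, \ldots, K_p$ be non-empty compact subsets of $X$, and
  $a_1, \ldots, a_p > 0$.  The set $\mathcal K$ of all
  $\rho \in \Val X$ such that
  $\rho(O) \geq \sum_{j : K_j \subseteq O} a_j$ for every open set $O$
  is compact.
\end{lemma}
\begin{proof}
  We work in the cone of lower semicontinuous maps
  $h \colon X \to [0,\infty]$, with its Scott topology.  The map
  $\Phi(h) = \sum_j a_j \min_{K_j} h$ is Scott-continuous and
  superlinear.  By the Choquet formula for the integral,
  $\int h \, d\rho \geq \Phi(h)$ for every $\rho \in \mathcal K$.
  Given an ultrafilter on $\mathcal K$, let $\Psi(h)$ be the limit of
  $\int h \, d\rho$ along it, in the compact Hausdorff space
  $[0,\infty]$.  Then $\Psi$ is linear and $\Phi \leq \Psi$.  Let
  $\Lambda$ be Scott-continuous and linear, with
  $\Phi \leq \Lambda \leq \Psi$.  The map $O \mapsto \Lambda(\chi_O)$
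  is an element of $\mathcal K$, and a weak limit of the ultrafilter.
\end{proof}

In quasi-Polish spaces, compact sets are no longer provided by
neighborhoods, and we need two more lemmas.  The first one adapts
Bouziad's derivation of Prohorov's property from consonance
\cite{Bouziad}.
\begin{lemma}
  \label{lemma:tight}
  Let $X$ be quasi-Polish, and let $\nu_m$ converge to $\nu$ in
  $\Val X$.  Let $W_j$ be open and $a_j > 0$, with $\nu(W_I) > a_I$
  for all $I$.  There are compact Borel sets $K_j \subseteq W_j$ and,
  for $m$ large enough, probability measures $\lambda_{mj}$ on $K_j$
  such that $\sum_j a_j \lambda_{mj} \leq \nu_m$ in $\Val X$.
\end{lemma}
\begin{proof}
  Using a countable base of neighborhoods of $\nu$, we can replace
  each $\nu_m$ by a bounded valuation below it and keep the
  convergence.  After dropping finitely many terms, every element
  $\mu$ of the compact set
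  $\mathcal M = \{\nu\} \cup \{\nu_m \mid m \in \nat\}$ satisfies
  $\mu(W_I) > a_I$ for all $I$.

  Consider the tuples $(O_1, \ldots, O_p)$ of open sets such that
  $\mu(O_I) > a_I$ for all $\mu \in \mathcal M$ and all $I$.  Since
  $\mathcal M$ is compact, they form a Scott-open family of open
  subsets of the sum of $p$ copies of $X$.  By consonance, there are
  compact saturated sets $K_j \subseteq W_j$ such that the family
  contains every tuple with $O_j \supseteq K_j$ for all $j$.  By
  second-countability, each $K_j$ is the intersection of a decreasing
  sequence of open sets, so $\nu_m(K_I) \geq a_I$.  We conclude by
  Lemma~\ref{lemma:hall}.
\end{proof}

We recall the Jankov--von Neumann theorem \cite[18.1]{Kechris}: a
Borel relation between standard Borel spaces has a universally
measurable selection on its domain, which is an analytic set.
\begin{lemma}
  \label{lemma:lift}
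  Let $U$ be open in a quasi-Polish space $Y$, $T$ be a standard Borel
  space, and $D_t$, $t \in T$, be the sections of a Borel subset of
  $T \times Y$.  Assume that every sequence of sets $D_t$ has a
  subsequence whose terms have a common point in $U$.

  Let $\lambda_m$, $m \in \nat$, be probability measures on $T$.
  After passing to a subsequence, there are random elements $t_m$ of
  $T$, of law $\lambda_m$, and random elements $w_m \in D_{t_m}$,
  whose laws converge in $\Val Y$ to a probability measure
  concentrated on $U$.
\end{lemma}
\begin{proof}
  Let ${(B_k)}_{k \in \nat}$ be a base of $Y$ that contains $Y$ and is
  closed under finite intersections.  The map
  $\gamma(t) = \{k \mid D_t \cap B_k \neq \emptyset\}$, from $T$ to
  Cantor space, is universally measurable.  Let $Z$ be the closure of
  its image.

  For every $z \in Z$, there is a point $w \in U$ such that
  $w \in B_k$ implies $k \in z$, for all $k$.  Indeed, write $z$ as
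  the limit of a sequence $\gamma(s_m)$, and take a point of $U$
  common to infinitely many sets $D_{s_m}$.  We can select such a
  point $w(z)$ in a universally measurable way.

  Since $Z$ is compact and metrizable, we may assume that the image
  measures $\gamma[\lambda_m]$ converge weakly, in the classical
  sense.  We apply Skorokhod's representation theorem to them, and
  then sample $t_m$ from the conditional law of $\lambda_m$ given the
  value of $\gamma$.  This yields random elements $t_m$ of law
  $\lambda_m$, and a random $z \in Z$, such that $\gamma(t_m) \to z$
  almost surely.

  Let $E_n$ be the intersection of the sets $B_k$ with $k<n$ and
  $w(z) \in B_k$, so that $E_0=Y$.  Each $E_n$ is a set $B_l$
  containing $w(z)$.  Hence $l \in z$, and almost surely $E_n$ meets
  $D_{t_m}$ for all $m$ large enough.  Every $D_t$ is non-empty by
  assumption, so we can select $w_m \in D_{t_m} \cap E_n$ measurably,
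  where $n \leq m$ is largest such that this set is non-empty.  Then
  $w_m$ converges to $w(z)$ almost surely.  By Fatou's lemma,
  $\liminf_m \Pr(w_m \in O) \geq \Pr(w(z) \in O)$ for every open set
  $O$, which is the announced convergence.
\end{proof}

\section{The main theorem}
\label{sec:main}

\begin{theorem}
  \label{thm:main}
  Let $X$ be a locally compact sober space or a quasi-Polish space.
  The following are equivalent:
  \begin{enumerate}[label=(\alph*)]
  \item the topology of $X$ is the Scott topology of its
    specialization ordering;
  \item the Scott and weak topologies agree on $\Val X$;
  \item the Scott and weak topologies agree on $\Val_{\leq 1} X$.
  \end{enumerate}
\end{theorem}

Since $\Val_{\leq 1} X$ is closed in $\Val X$, and closed subspaces of
Scott spaces are Scott spaces, (b) implies (c).

Let us assume (c), and let ${(y_m)}_m$ be a sequence in a compact
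subset $K$ of an open set $U$.  The Dirac masses $\delta_y$,
$y \in K$, form a compact subset of $[U > 1/2]$.  By
Lemma~\ref{lemma:dcpo}, there is a valuation $\rho$ with
$\rho(U) > 1/2$ below $\delta_{y_m}$ for all $m$ in some infinite set
$N$.  Then $\rho$ vanishes on each open set $X \diff \dc y_m$,
$m \in N$, hence on their union.  That union does not include $U$, so
the points $y_m$, $m \in N$, have a lower bound in $U$.
Theorem~\ref{thm:scott} now gives (a).

In the rest of this section, we assume (a).  We will show that
$\Val X$ is admissible and satisfies condition (3) of
Theorem~\ref{thm:scott}, which will prove (b).  We start with the
locally compact case.  The idea of rounding weights down to a finite
grid comes from \cite{GL:qcont}.
\begin{lemma}
  \label{lemma:lc}
  Let $X$ be locally compact, and $\mathcal U$ be an open neighborhood
  of $\nu$ in $\Val X$.  There are an open set $\mathcal V$ and a
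  compact set $\mathcal K'$ such that
  $\nu \in \mathcal V \subseteq \mathcal K' \subseteq \mathcal U$, and
  such that $\mathcal V$ is a finite union of $\mathcal K'$-linked
  sets.
\end{lemma}
\begin{proof}
  Take $W_j$, $a_j$ and $c$ as in Lemma~\ref{lemma:box}.  By local
  compactness and the Scott-continuity of $\nu$, there are compact
  sets $K_j \subseteq W_j$ whose interiors $O_j$ satisfy
  $\nu(O_I) > c a_I$ for all $I$.  Let
  $\mathcal V = \bigcap_I [O_I > c a_I]$.  Pick compact sets $K'_j$
  with $K_j \subseteq \interior{K'_j} \subseteq K'_j \subseteq W_j$,
  and let $\mathcal K'$ be the compact set that
  Lemma~\ref{lemma:compact} associates with the sets $K'_j$ and the
  numbers $a_j$.  Then
  $\nu \in \mathcal V \subseteq \mathcal K' \subseteq \mathcal U$.

  By Theorem~\ref{thm:scott}~(4), each $K_j$ is a disjoint union of
  $K'_j$-linked sets $A_{j1}, \ldots, A_{jr}$, some possibly empty.
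  We do not need them to be measurable.  Fix an integer $N \geq 1$
  such that $r/N \leq (c-1) a_j$ for every $j$.  There are finitely
  many arrays $b = (b_{ji})$ of non-negative multiples of $1/N$ such
  that $a_j \leq \sum_i b_{ji} \leq c a_j$ for every $j$.  Given a
  finite family $\mathcal A$ of open sets, we say that $\mu$
  \emph{admits $b$ on $\mathcal A$} if there are simple valuations
  $\sigma_{ji}$, of mass $b_{ji}$ and with finite support included in
  $A_{ji}$, such that $\sum_{j,i} \sigma_{ji}(O) \leq \mu(O)$ for
  every $O \in \mathcal A$.

  Every $\mu \in \mathcal V$ admits some array on each $\mathcal A$.
  To see this, pick a bounded $\mu_0 \leq \mu$ in $\mathcal V$.
  Lemma~\ref{lemma:hall} gives probability measures $\lambda_j$ on
  $O_j$ with $\sum_j c a_j \lambda_j \leq \mu_0$.  For each atom of
  the Boolean algebra generated by $\mathcal A$ and $O_j$, move the
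  mass that $c a_j \lambda_j$ gives it to one of its points.  This
  produces a simple valuation supported in $K_j$, with the same values
  on $\mathcal A$.  Split it along the sets $A_{ji}$, and scale each
  part so as to round its mass down to a multiple of $1/N$.  The loss
  is at most $r/N$ for each $j$.

  As there are finitely many arrays, and the families $\mathcal A$ are
  directed, every $\mu \in \mathcal V$ admits one and the same array
  on all $\mathcal A$.  It remains to show that two valuations $\mu$
  and $\mu'$ that admit $b$ on all $\mathcal A$ are compatible in
  $\mathcal K'$.

  Fix $\mathcal A$, with witnesses $\sigma_{ji}$ and $\sigma'_{ji}$.
  These have the same mass, so we can write them as
  $\sum_k e_k \delta_{y_k}$ and $\sum_k e_k \delta_{y'_k}$, with the
  same weights and with $y_k, y'_k \in A_{ji}$.  Let $w_k \in K'_j$ be
  a common lower bound of $y_k$ and $y'_k$.  Summing
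  $\sum_k e_k \delta_{w_k}$ over all $j$ and $i$, we obtain
  $\rho \in \mathcal K'$ such that
  $\rho(O) \leq \min (\mu(O), \mu'(O))$ for every $O \in \mathcal A$.
  Each of those inequalities defines a closed subset of $\Val X$.
  Since $\mathcal K'$ is compact, one of its elements satisfies them
  for all open sets $O$.
\end{proof}

In particular, $\Val X$ is locally compact, and we know that it is
sober.  A sequence in a compact subset of $\mathcal U$ has a cluster
point $\nu \in \mathcal U$.  Infinitely many of its terms lie in the
set $\mathcal V$ of Lemma~\ref{lemma:lc}, hence in a single
$\mathcal K'$-linked set.  This is condition (3), and the locally
compact case is proved.

We now let $X$ be quasi-Polish, so that $\Val X$ is quasi-Polish too.
\begin{lemma}
  \label{lemma:sort}
  Let $K$ be a compact Borel subset of an open set $W$, let
  $\lambda_m$, $m \in \nat$, be probability measures on $K$, and let
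  $c>1$.  There are finitely many compact Borel sets $H_i$, each
  included in a $W$-linked cell, and numbers $\beta_i > 0$ with
  $\sum_i \beta_i \geq 1/c$, such that the following holds.  For
  infinitely many $m$, there are probability measures $\kappa_{mi}$ on
  $H_i$ with $\sum_i \beta_i \kappa_{mi} \leq \lambda_m$ in $\Val X$.
\end{lemma}
\begin{proof}
  By Theorem~\ref{thm:scott}~(4), there are finitely many $W$-linked
  cells $S_i = F_i \cap V_i$, with $F_i$ closed and $V_i$ open, such
  that $\bigcup_i \upc S_i$ includes an open neighborhood $W'$ of $K$.
  Let $Y$ be a sum of copies of $X$, one for each $i$.  We regard
  $F_i$ and $V_i$ as subsets of the $i$th copy.  For $y \in K$, let
  $D_y \subseteq Y$ be the disjoint union of the sets
  $\dc y \cap F_i$.  These are the sections of a Borel set, because
  the ordering of a second-countable space is Borel.

  By Theorem~\ref{thm:scott}~(2), every sequence in $K$ has a
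  subsequence with a lower bound in $W'$, hence with a lower bound in
  some $S_i$.  Lemma~\ref{lemma:lift} therefore applies, with $T=K$
  and $U = \bigsqcup_i V_i$.  Along a subsequence, the laws $\rho_m$
  of the points $w_m$ converge to a probability measure $\rho$ on
  $\bigsqcup_i V_i$.  Each $\rho_m$ vanishes outside the closed set
  $\bigsqcup_i F_i$, and its image in $X$ is below $\lambda_m$.

  We keep the indices $i$ with $\rho(V_i)>0$, and choose
  $0 < \beta_i < \rho(V_i)$ with $\sum_i \beta_i \geq 1/c$.
  Lemma~\ref{lemma:tight} gives compact Borel sets $K_i \subseteq V_i$
  and probability measures $\kappa_{mi}$ on $K_i$ such that
  $\sum_i \beta_i \kappa_{mi} \leq \rho_m$ for $m$ large enough.  That
  inequality forces $\kappa_{mi}$ to vanish outside $F_i$.  We let
  $H_i = K_i \cap F_i$, and take images in $X$.
\end{proof}

\begin{lemma}
  \label{lemma:qP}
  $\Val X$ satisfies condition (3) of Theorem~\ref{thm:scott}.
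\end{lemma}
\begin{proof}
  Let ${(\nu_m)}_m$ be a sequence in a compact subset of an open set
  $\mathcal U$.  We will pass to subsequences finitely many times.  By
  second-countability, we may first assume that $\nu_m$ converges to
  some $\nu \in \mathcal U$.  Take $W_j$, $a_j$ and $c$ as in
  Lemma~\ref{lemma:box}.  We apply Lemma~\ref{lemma:tight} with the
  numbers $c a_j$, and then Lemma~\ref{lemma:sort} for each $j$ in
  turn.  This gives compact Borel sets $H_{ji}$, each included in a
  $W_j$-linked cell, numbers $b_{ji} > 0$, and probability measures
  $\kappa_{mji}$ on $H_{ji}$, such that
  \[
    \sum_i b_{ji} \geq a_j \text{ for every } j, \qquad
    \sum_{j,i} b_{ji} \kappa_{mji} \leq \nu_m \text{ for every
      remaining } m.
  \]
  Let $n$ be one of the remaining indices.

  Fix $j$ and $i$, and let $F \cap V$ be a $W_j$-linked cell that
  includes $H_{ji}$, with $F$ closed and $V$ open.  Consider any
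  sequence of pairs $(y_k, z_k)$ in $H_{ji} \times H_{ji}$.  By two
  applications of Theorem~\ref{thm:scott}~(2), there is a subsequence
  along which the points $y_k$ have a lower bound $y \in V$ and the
  points $z_k$ have a lower bound $z \in V$.  Both $y$ and $z$ are in
  $F \cap V$, so they are compatible in $W_j$.  Hence
  Lemma~\ref{lemma:lift} applies to $T = H_{ji} \times H_{ji}$,
  $D_{(y,z)} = \dc y \cap \dc z$, $U=W_j$, and the product measures
  $\kappa_{nji} \otimes \kappa_{mji}$.  Along a subsequence, we obtain
  probability measures $\rho_{mji}$, below both $\kappa_{nji}$ and
  $\kappa_{mji}$, that converge to a probability measure $\rho_{ji}$
  concentrated on $W_j$.

  We do this for all $j$ and $i$ in turn.  Then
  $\rho_m = \sum_{j,i} b_{ji} \rho_{mji}$ is below $\nu_n$ and
  $\nu_m$, and converges to $\rho = \sum_{j,i} b_{ji} \rho_{ji}$.
  Since $\rho(W_I) \geq a_I$ for all $I$, $\rho$ is in $\mathcal U$.
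  Together with $\rho$, the valuations $\rho_m$ for $m$ large enough
  form the required compact subset of $\mathcal U$.
\end{proof}
This completes the proof of Theorem~\ref{thm:main}. \qed

\section{The cases of dcpos and of probability valuations}
\label{sec:dcpos}

A space is \emph{core-compact} if its lattice of open sets is
continuous.  We say that a dcpo has a topological property if its
Scott topology has it.  Sobriety is not assumed in the first part of
the following.
\begin{corollary}
  \label{corl:dcpo}
  Let $X$ be a dcpo with its Scott topology.
  \begin{enumerate}[label=(\roman*)]
  \item If $X$ is core-compact, then the Scott and weak topologies
    agree on $\Val X$ and on $\Val_{\leq 1} X$, and those are locally
    compact sober dcpos.
  \item If $X$ is stably compact, then $\Val_{\leq 1} X$ is a stably
    compact dcpo.
  \item If $X$ is quasi-Polish, then $\Val X$ and $\Val_{\leq 1} X$
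    are quasi-Polish dcpos.
  \end{enumerate}
\end{corollary}
\begin{proof}
  (ii) and (iii) hold for the weak topology \cite{AMJK,dB:val}, hence
  for the Scott topology by Theorem~\ref{thm:main}.

  (i) The sobrification $X^s$ of $X$ is locally compact
  \cite[Theorem~8.3.10]{GL:book}.  It has the same lattice of open
  sets as $X$, hence the same space of valuations.  By
  Theorem~\ref{thm:main} and Lemma~\ref{lemma:lc}, it suffices to show
  that $X^s$ satisfies condition (2) of Theorem~\ref{thm:scott}.

  The points of $X^s$ are the irreducible closed subsets of $X$,
  ordered by inclusion, and its open sets are the sets
  $\Diamond U = \{A \mid A \cap U \neq \emptyset\}$ with $U$ open in
  $X$.  Let ${(A_m)}_m$ be a sequence in a compact subset of
  $\Diamond U$.  That compact set is included in $\Diamond V$ for some
  $V$ way-below $U$.  Pick $y_m \in A_m \cap V$.  If no point of $U$
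  were below infinitely many $y_m$, then Lemma~\ref{lemma:dcpo} would
  give $V \subseteq U \diff \bigcup_{m \geq k} \dc y_m$ for some $k$,
  although $y_k \in V$.  Hence some $w \in U$ is below infinitely many
  $y_m$, and $\dc w \in \Diamond U$ is below the corresponding $A_m$.
\end{proof}

The monad of Jones and Plotkin therefore restricts to the categories
of core-compact dcpos and of quasi-Polish dcpos, and coincides there
with the topological valuation monad.

\begin{corollary}
  \label{corl:V1}
  Let $X$ be an admissible space with a least element $\bot$.  The
  Scott and weak topologies agree on $\Val_1 X$ if and only if $X$ is
  a Scott space.
\end{corollary}
\begin{proof}
  By Edalat's lifting trick \cite[Lemma~6.1]{GL:qcont}, $\Val_1 X$ is
  homeomorphic to $\Val_{\leq 1} (X \diff \{\bot\})$.  The open
  subspace $X \diff \{\bot\}$ is admissible, and it is a Scott space
  if and only if $X$ is one.
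\end{proof}
The same homeomorphism extends Corollary~\ref{corl:dcpo} to $\Val_1 X$
when $X$ is pointed.

\section{The two topologies may agree, and may differ}
\label{sec:examples}

For a locally compact Hausdorff space or a Polish space $X$,
Theorem~\ref{thm:main} says that the two topologies agree on $\Val X$
exactly when $X$ is discrete.  This accounts for the counterexample of
\cite{GL:qcont}.  Semilattices give many examples of the opposite
behavior.  That the topology of a compact semilattice is determined by
its ordering goes back to Lawson \cite{Lawson}.
\begin{corollary}
  \label{corl:semilattice}
  Let $X$ be an admissible space in which binary infima exist and are
  jointly continuous.  The Scott and weak topologies agree on
  $\Val X$.
\end{corollary}
\begin{proof}
  We check condition (3) of Theorem~\ref{thm:scott} for $X$.  The
  given sequence has a cluster point $x \in U$, and $x$ has an open
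  neighborhood $W$ such that $W \wedge W \subseteq U$.  Infinitely
  many terms lie in a compact subset $H$ of $W$: take a compact
  neighborhood of $x$, or a subsequence converging to $x$ together
  with $x$.  Then $K' = H \wedge H$ fits.
\end{proof}

This applies to every compact Hausdorff topological semilattice with a
top element, equipped with its stably compact topology of open upper
sets.  Some of those are not continuous lattices
\cite[Section~VI-4]{GHKLMS}.  They are then not quasi-continuous
either, being meet-continuous \cite[III-3.10]{GHKLMS}.

It also applies to the algebra $M$ of Borel subsets of $[0,1]$ modulo
null sets, with the quasi-metric $d(x,y) = \ell(x \diff y)$, where
$\ell$ is Lebesgue measure.  Intersection is jointly continuous for
$d$, and the symmetrized metric is separable and complete.  Along a
Cauchy sequence for $d$, the numbers $\ell(x_n)$ converge, and
$d(y,x) = d(x,y) + \ell(y) - \ell(x)$ then shows that the sequence is
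Cauchy for the symmetrized metric.  Hence $M$ is quasi-Polish
\cite{dB:qP}.  It is not quasi-continuous: given finitely many
non-zero elements, removing a small part of each from $[0,1]$ yields
elements arbitrarily close to the top and above none of them.

Finally, Theorem~\ref{thm:main} does not extend to all sober spaces.
We adapt the classical argument on products of sequential fans.
\begin{theorem}
  There is a sober dcpo $X$ such that the Scott and weak topologies
  differ on $\Val X$ and on $\Val_{\leq 1} X$.
\end{theorem}
\begin{proof}
  $X$ consists of pairwise incomparable chains
  $a_{n,0} < a_{n,1} < \cdots$ ($n \in \nat$) and
  $b_{f,0} < b_{f,1} < \cdots$ ($f \in \nat^\nat$), together with a
  top element $\top$.  Its proper Scott-closed subsets are obtained by
  taking a finite initial segment of each chain, so $X$ is sober.  Let
  $\sigma_{n,f} = \frac 12 \delta_{a_{n,f(n)}} + \frac 12
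  \delta_{b_{f,n}}$.  Let $\mathcal C$ be the set of valuations that
  have total mass at most $1/2$ or are below some $\sigma_{n,f}$.

  A valuation of mass larger than $1/2$ that is below $\sigma_{n,f}$
  gives positive mass to the two corresponding chains and to no other,
  so it determines $n$ and $f$.  Hence a directed subset of
  $\mathcal C$ whose supremum has mass larger than $1/2$ lies below a
  single $\sigma_{n,f}$.  It follows that $\mathcal C$ is
  Scott-closed, and it does not contain $\delta_\top$.

  Every weak neighborhood of $\delta_\top$ contains all the simple
  probability valuations supported in some open neighborhood $U$ of
  $\top$.  Choose $f$ such that $a_{n,f(n)} \in U$ for every $n$, and
  then $n$ such that $b_{f,n} \in U$.  The neighborhood contains
  $\sigma_{n,f}$, so $\mathcal C$ is not weakly closed.
\end{proof}

The two classes of Theorem~\ref{thm:main} consist of LCS-complete
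spaces.  We do not know whether the theorem holds for every
LCS-complete space.

\end{document}
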